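\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A short proof of the phase diagram for line-of-sight Cox percolation on the Poisson--Delaunay triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corlin Marchand, Coupier and Henry determined the phase diagram of a device-to-device network carried by a Poisson--Delaunay street system. We give a short proof of their theorem. Its hardest part says that a very small density of users cannot create percolation below the critical curve of the model without users. We derive this from two elementary comparisons: a first-moment bound trades the users for a longer connection range, and a change of scale trades the longer range for more relays. No pivotal edges or derivatives are needed. The same comparisons show that the critical curve is continuous and give an explicit lower bound on the critical density of users.
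\end{abstract}

\noindent\textbf{AMS Subject Classification:} 60K35, 60G55, 60D05.

\section{Introduction}

\subsection{State of the art}

In a device-to-device network a message travels by short hops between devices, so long-distance communication is a question of continuum percolation \cite{MR}. In a city the devices sit on a random system of streets and form a Cox process. Percolation for such processes was studied by Hirsch, Jahnel and Cali \cite{HJC}; see \cite{HJ} for recent progress on Poisson lines. Le Gall, B{\l}aszczyszyn, Cali and En-Najjary \cite{LBCE} allowed connections only along a street, with relays at some crossroads to pass the signal around corners. Their phase diagram, for Voronoi streets, left several regions undecided. Corlin Marchand, Coupier and Henry \cite{CCH} settled these regions for Delaunay streets and exponential ranges. This note gives a simpler proof of their main theorem.

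\subsection{The model: the connectivity graph $\cG_{p,\lambda,r}$}

The parameters are $p\in[0,1]$, $\lambda\in[0,\infty)$ and $r\in[0,\infty]$.

\medskip\noindent\textbf{Streets.}
Let $\bfX$ be a Poisson process of intensity $1$ in $\bbR^2$; its points are the \emph{crossroads}. Two crossroads are joined by a straight \emph{street} when some circle through both has no point of $\bfX$ in its interior. The streets form the Delaunay triangulation $\bfT$.

\medskip\noindent\textbf{Devices.}
Each crossroad is \emph{open} with probability $p$ and \emph{closed} otherwise. An open crossroad carries a \emph{relay}. Each street carries a Poisson process of \emph{users}, with intensity $\lambda$ per unit length. Relays and users are both called devices.

\medskip\noindent\textbf{Connections.}
A user $y$ has range $\frac r2\cE_y$ in both directions along its street. A relay $x$ has range $r\cE_{x,e}$ along each incident street $e$. Every variable denoted by the letter $\cE$ is exponential with mean $1$, and all these choices are independent given $\bfX$. Two devices on a common street, endpoints included, are \emph{connected} if their distance is at most the sum of their ranges along that street. This defines the graph $\cG_{p,\lambda,r}$ of \cite{CCH}.

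\subsection{Percolation in $\cG_{p,\lambda,r}$}

A random graph \emph{percolates} if it almost surely has an unbounded cluster. With $\inf\emptyset=\infty$, set
\begin{align*}
\lambda_c(p,r)&:=\inf\{\lambda\ge0:\ \cG_{p,\lambda,r}\text{ percolates}\},\\
p_c(r)&:=\inf\{p\in[0,1]:\ \cG_{p,0,r}\text{ percolates}\}\wedge1,\\
r^*&:=\sup\{r\ge0:\ p_c(r)=1\}.
\end{align*}

\subsection{The starting point: Corlin Marchand et al.\ \cite{CCH}}

\noindent\textbf{Their result.} The following is Theorem 1 of \cite{CCH}.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $p\le1/2$, then $\lambda_c(p,r)=\infty$ for every $r\in[0,\infty]$. If $p>1/2$, then $\lambda_c(p,r)<\infty$ for every $r\in(0,\infty]$.
\item One has $0<r^*<\infty$.
\item The function $p_c$ is non-increasing, and $p_c(r)\to1/2$ as $r\to\infty$.
\item The set $\{(r,p):\ r<\infty,\ \lambda_c(p,r)=0\}$ consists of
\[
\{(r,p):\ r^*<r<\infty,\ p>p_c(r)\}
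\]
and, possibly, of some points of the curve $\{p=p_c(r)\}$.
\end{enumerate}
\end{thm}

The two extreme values of $r$ are degenerate, and the set identities in \cite{CCH} have to be read with this in mind. At $r=0$ there are no connections, so $\lambda_c(p,0)=\infty$ for all $p$. At $r=\infty$ the users play no role, and Item 1 gives $\lambda_c(p,\infty)=0$ for $p>1/2$.

\medskip\noindent\textbf{Their proof.}
To our knowledge, the proof in \cite{CCH} is the only one available. It uses a block argument for each of Items 1--3. For Item 2 it also needs a bound on the maximal Delaunay degree and a comparison with a Boolean model and a branching process. Most of the work goes into Item 4. There, Russo formulas reduce the problem to comparing the derivatives in $\lambda$ and in $r$ of the probability that a street is covered. These derivatives are expressed through multiple integrals, whose ratios are controlled by asymptotic expansions for short and for long streets, in three separate cases.

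\subsection{Our results}

We prove all of Theorem \ref{thm:main}, and obtain the following complement on the way.

\begin{thm}\label{thm:extra}
For $0<r\le R<\infty$ and $p\in[0,1]$,
\begin{equation}\label{eq:cont}
p_c(R)\le p_c(r)\le (R/r)^2\,p_c(R)
\end{equation}
and
\begin{equation}\label{eq:lower}
\lambda_c(p,r)\ge\frac1r\bigg(1-\sqrt{\frac{p}{p_c(r)}}\bigg).
\end{equation}
In particular, $p_c$ is continuous on $(0,\infty)$.
\end{thm}

Continuity was left open in \cite{CCH}. The argument given there shows that the exceptional set in Item 4 has empty interior, so a jump of $p_c$ would have to be counted as a vertical piece of the curve. By Theorem \ref{thm:extra} there are no jumps, and Item 4 holds literally.

\subsection{Why is the proof shorter?}

Item 4 comes from two implications. If $\lambda r<1$ and $p\le(1-\lambda r)^2$, then
\[
\cG_{p,\lambda,r}\text{ percolates}
\ \Longrightarrow\
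\cG_{p,\,0,\,r/(1-\lambda r)}\text{ percolates}
\ \Longrightarrow\
\cG_{p/(1-\lambda r)^2,\,0,\,r}\text{ percolates}.
\]
The first is proved by counting chains of users along one street. The exponential factors telescope, so the count is a one-line integral. It replaces the whole differential analysis of \cite{CCH}. The second is proved by shrinking the plane and erasing some closed crossroads. Items 1 and 3 follow from a single block argument, and Item 2 from counting paths.

Several ingredients are borrowed. The reduction to independently covered streets appears in \cite{LBCE,CCH}, and the idea of trading $\lambda$ for $r$ is from \cite{CCH}. The block argument is the usual one of \cite{BR,LBCE,CCH}; we run it on the Voronoi colouring, with a density event as in \cite{BR}. Path counting is classical for the random connection model \cite{Pen,MR}, and so are rescaling and thinning \cite{MR,FBCMB}. Erasing closed points is a monotone operation familiar from Voronoi percolation \cite{BR}. What we add are the two comparisons above.

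\medskip
Section \ref{sec:123} proves Items 1--3, and Section \ref{sec:4} proves Item 4 and Theorem \ref{thm:extra}. Section \ref{sec:disc} comments on the scope of the argument.

\section{Proof of Theorem \ref{thm:main}, Items 1--3}\label{sec:123}

\subsection{Reduction to a site-bond model}

Attach independent uniform variables $U_{xy}\in[0,1]$ to all unordered pairs of crossroads. For a measurable function $q:(0,\infty)\to[0,1]$, let $\cH(p,q)$ be the graph on the open crossroads in which $x$ and $y$ are adjacent when
\[
\{x,y\}\text{ is a street}\quad\text{and}\quad U_{xy}\le q(\|x-y\|).
\]
Under the obvious coupling, this graph increases with $p$ and with $q$.

Consider a street $[0,\ell]$ with a relay at each end. Call it \emph{covered} if it is contained in the union of the intervals
\[
[0,r\cE],\qquad[\ell-r\cE',\ell],\qquad\big[y-\tfrac r2\cE_y,\ y+\tfrac r2\cE_y\big]\quad(y\text{ a user}),
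\]
and let $q_{\lambda,r}(\ell)$ be the probability of this event. Then
\begin{equation}\label{eq:q}
q_{0,r}(\ell)=\bbP\big(r(\cE+\cE')\ge\ell\big),
\qquad
q_{\lambda,r}(\ell)\ge1-\exp\big(-\lambda\ell e^{-2\ell/r}\big)\quad(r>0).
\end{equation}
The inequality holds because one user of range at least $\ell$ covers the street.

\begin{lem}\label{lem:red}
The graph $\cG_{p,\lambda,r}$ percolates if and only if $\cH(p,q_{\lambda,r})$ does.
\end{lem}

\begin{proof}
Two devices on a street are connected exactly when their intervals meet. So two relays at the ends of a street are joined by a chain of connections within that street exactly when it is covered. A path can change street only at a relay, and each street has finitely many users. Hence $\cG_{p,\lambda,r}$ has an unbounded cluster if and only if the covered streets form one. Given $\bfX$ and the relays, different streets use independent variables, so the graph of covered streets has the law of $\cH(p,q_{\lambda,r})$.
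\end{proof}

In \cite{CCH} connections are also drawn as segments. This does not change the clusters: if two such segments meet, an endpoint of one lies on the other, and is therefore within range of one of its ends. From now on we use Lemma \ref{lem:red} without comment.

\subsection{Results taken from the literature}

The Voronoi cell of $x\in\bfX$ is the closed set of points for which $x$ is a nearest crossroad. Almost surely the cells are bounded polygons and form a locally finite family. Two crossroads are joined by a street if and only if their cells meet. Colour the cells of open crossroads black and the others white. Then $\cH(p,1)$ is Voronoi percolation.

Besides the multivariate Mecke formula \cite[Chapter 4]{LP}, we use the following facts. The proof in \cite{CCH} also rests on \cite{BR} and \cite{LSS}, and some such input is unavoidable, since Item 1 at $r=\infty$ says that Voronoi percolation has threshold $1/2$.

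\begin{enumerate}
\item[(F1)] For $p\le1/2$, almost surely $\cH(p,1)$ has no infinite cluster (Zvavitch; see \cite[Theorem 3]{BR}).
\item[(F2)] For $p>1/2$ there is $c>0$ such that, for all $n\ge1$, a given point lies in a white component of diameter at least $n$ with probability at most $e^{-cn}$ (\cite[Theorem 2]{BR}, with the colours exchanged).
\item[(F3)] Two events that are preserved by adding closed crossroads and by erasing open ones are positively correlated (the Harris inequality, \cite[Section 3.1]{BR}).
\item[(F4)] There is $\eta>0$ with the following property. Suppose that each site $z\in\bbZ^2$ is good with probability at least $1-\eta$, independently of the family of sites $z'$ with $\|z'-z\|_\infty>5$. Then almost surely there is an infinite nearest-neighbour path of good sites (by \cite[Theorem 0.0]{LSS}, the good sites dominate a supercritical Bernoulli process).
\end{enumerate}

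\subsection{Proof of Items 1 and 3}

Both items follow from one statement.

\begin{prop}\label{prop:block}
If $p>1/2$ and $q_k\to1$ pointwise, then $\cH(p,q_k)$ percolates for all large $k$.
\end{prop}

\begin{proof}[Proof of Items 1 and 3]
For $p\le1/2$, no $\cH(p,q)$ percolates, by (F1). This gives the first half of Item 1, and also $p_c\ge1/2$. By \eqref{eq:q}, $q_{0,r}$ increases with $r$, so $p_c$ is non-increasing.

Now let $p>1/2$ and $r>0$. By \eqref{eq:q}, both $q_{k,r}$ and $q_{0,k}$ tend to $1$ pointwise as $k\to\infty$. Proposition \ref{prop:block}, applied to the first sequence, gives $\lambda_c(p,r)<\infty$. Applied to the second, it gives $p_c(k)\le p$ for large $k$. Hence $p_c(r)\to1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
We may assume $p<1$. Write $B_a(u):=u+[-a/2,a/2]^2$ and $B_a:=B_a(0)$. Given an integer $n\ge1$, call $z\in\bbZ^2$ \emph{good} if
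\begin{enumerate}
\item[(a)] every point of $B_{3n}(nz)$ is within distance $n$ of $\bfX$;
\item[(b)] $B_{3n}(nz)$ contains a black circuit surrounding $B_n(nz)$;
\item[(c)] $U_{xy}\le q_k(\|x-y\|)$ for all distinct $x,y\in\bfX\cap B_{5n}(nz)$.
\end{enumerate}
Under (a), every crossroad whose cell meets $B_{3n}(nz)$ lies in $B_{5n}(nz)$. So the goodness of $z$ is determined by the crossroads in $B_{5n}(nz)$, their states and their variables $U_{xy}$. This gives the independence required in (F4).

\medskip\noindent\textbf{Good sites are likely.}
Take $z=0$. Cutting $B_{3n}$ into $36$ squares of side $n/2$ shows that (a) fails with probability at most $36e^{-n^2/4}$.

If (b) fails, planar duality gives a white path from $\partial B_n$ to $\partial B_{3n}$. Then one of the $4n$ unit segments making up $\partial B_n$ meets a white component of diameter at least $n$. If that segment is also entirely white, its midpoint belongs to this component. Let $w>0$ be the probability that a given unit segment is entirely white. By (F3) and (F2), condition (b) fails with probability at most $4ne^{-cn}/w$.

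Fix $n$ so that these two bounds add up to at most $\eta/2$. Condition (c) has probability
\[
\bbE\prod_{\{x,y\}\subset\bfX\cap B_{5n}}q_k(\|x-y\|),
\]
which tends to $1$ as $k\to\infty$ by dominated convergence. So for large $k$, (F4) provides an infinite path of good sites.

\medskip\noindent\textbf{Good sites give a cluster.}
The circuits of two neighbouring good sites intersect, since each has points inside and outside the other. The circuits along the infinite path therefore form an unbounded connected black set $\Gamma$. Infinitely many black cells meet $\Gamma$, and they form a locally finite closed cover of it. Hence any two of them are linked by a chain of black cells in which consecutive cells share a point of $\Gamma$.

Suppose that the cells of $x$ and $y$ share such a point. Then $\{x,y\}$ is a street. The point lies in $B_{3n}(nz)$ for some good $z$, so $x,y\in B_{5n}(nz)$ by (a). By (c), $x$ and $y$ are adjacent in $\cH(p,q_k)$. This graph thus has an infinite cluster.
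\end{proof}

\subsection{Proof of Item 2}

Item 3 gives $r^*<\infty$. For the lower bound, count the self-avoiding paths of $\cH(1,q_{0,r})$ that have $k$ edges and start in a given unit square. Drop the requirement that the edges be streets. By the Mecke formula and \eqref{eq:q}, the expected number of paths is at most
\[
\Big(\int_{\bbR^2}q_{0,r}(\|x\|)\,dx\Big)^k=\Big(\pi r^2\,\bbE\big[(\cE+\cE')^2\big]\Big)^k=(6\pi r^2)^k .
\]
If $6\pi r^2<1$, this tends to $0$. Then almost surely no unit square of the grid contains a vertex of an infinite cluster, and $p_c(r)=1$. Hence $r^*\ge(6\pi)^{-1/2}$. \qed

\section{Proof of Theorem \ref{thm:main}, Item 4}\label{sec:4}

We first state the two comparisons and draw the conclusion.

\begin{prop}[Users for range]\label{prop:users}
Let $0<r<\infty$, $0\le\lambda<1/r$ and $R:=r/(1-\lambda r)$. Then $q_{\lambda,r}\le q_{0,R}$. In particular, if $\cG_{p,\lambda,r}$ percolates, so does $\cG_{p,0,R}$.
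\end{prop}

\begin{prop}[Range for relays]\label{prop:scale}
Let $0<r\le R<\infty$, and assume that $p':=p\,(R/r)^2\le1$. If $\cG_{p,0,R}$ percolates, so does $\cG_{p',0,r}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
The first inequality of \eqref{eq:cont} is part of Item 3. The second is trivial if its right-hand side is at least $1$. Otherwise, apply Proposition \ref{prop:scale} with $p>p_c(R)$, and let $p$ decrease to $p_c(R)$.

Next, let $\lambda\ge0$ be smaller than the right-hand side of \eqref{eq:lower}. Then $\lambda r<1$ and $p':=p/(1-\lambda r)^2<p_c(r)$. If $\cG_{p,\lambda,r}$ percolated, Propositions \ref{prop:users} and \ref{prop:scale} would make $\cG_{p',0,r}$ percolate, contrary to the definition of $p_c(r)$.
\end{proof}

\begin{proof}[Proof of Item 4]
The case $r=0$ is trivial, so let $0<r<\infty$. If $p<p_c(r)$, then $\lambda_c(p,r)>0$ by \eqref{eq:lower}. If $p>p_c(r)$, then $\cG_{p,0,r}$ percolates and $\lambda_c(p,r)=0$. This last case requires $r>r^*$, because $p_c=1$ on $[0,r^*)$ by monotonicity and $p_c(r^*)=1$ by continuity.
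\end{proof}

\subsection{Proof of Proposition \ref{prop:users}}

Consider a street $[0,\ell]$ with a relay at each end. For $0<t\le\ell$, let $F_t$ be the event that $[0,t)$ is covered by the intervals of the left relay and of the users. We claim that
\begin{equation}\label{eq:tail}
\bbP(F_t)\le e^{-t/R}=\bbP(R\cE\ge t).
\end{equation}

On $F_t$, start from $b_0:=r\cE$, the right end of the interval of the left relay. As long as $b_{i-1}<t$, the points just to the right of $b_{i-1}$ are covered by finitely many closed intervals of users. One of these intervals contains $b_{i-1}$ and ends at some $b_i>b_{i-1}$. For some $k\ge0$ we thus obtain a \emph{chain} of $k$ distinct users such that
\begin{equation}\label{eq:chain}
0<b_0<\dots<b_{k-1}<t\le b_k ,
\end{equation}
where the interval of the $i$-th user ends at $b_i$ and has length at least $b_i-b_{i-1}$. For $k=0$, condition \eqref{eq:chain} reads $t\le b_0$.

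The interval of a user $y$ has length $L=r\cE_y$ and right end $b=y+L/2$. The pairs $(b,L)$ therefore form a Poisson process, independent of $b_0$, with intensity at most $\lambda\,db\;r^{-1}e^{-L/r}dL$. Integrating over $L\ge b_i-b_{i-1}$ leaves $\lambda e^{-(b_i-b_{i-1})/r}\,db_i$. By the Mecke formula, the expected number of chains of $k$ users is at most the following integral over the region \eqref{eq:chain}:
\[
\int\frac{e^{-b_0/r}}{r}\prod_{i=1}^k\lambda e^{-(b_i-b_{i-1})/r}\;db_0\cdots db_k
=\lambda^k\,\frac{t^k}{k!}\int_t^\infty\frac{e^{-b_k/r}}{r}\,db_k
=\frac{(\lambda t)^k}{k!}\,e^{-t/r}.
\]
Summing over $k\ge0$ gives $e^{\lambda t-t/r}=e^{-t/R}$, which proves \eqref{eq:tail}.

Now condition on the range $r\cE'$ of the right relay. If the street is covered, then either $r\cE'\ge\ell$ or $F_{\ell-r\cE'}$ occurs. By \eqref{eq:tail} and $r\le R$,
\[
q_{\lambda,r}(\ell)\le\bbP(R\cE+r\cE'\ge\ell)\le\bbP\big(R(\cE+\cE')\ge\ell\big)=q_{0,R}(\ell).
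\]
This proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:scale}}

Put $s:=R/r\ge1$ and apply the map $x\mapsto x/s$ to $\cH(p,q_{0,R})$. This map preserves the Delaunay rule, and $q_{0,R}(\ell)=q_{0,r}(\ell/s)$ by \eqref{eq:q}. The image graph is therefore built with the function $q_{0,r}$, on open and closed crossroads that form independent Poisson processes of intensities $ps^2=p'$ and $(1-p)s^2$.

Since
\[
0\le1-p'\le s^2-p'=(1-p)s^2,
\]
we can thin the closed crossroads independently down to intensity $1-p'$. Rebuild the graph on the remaining crossroads, with the same variables $U_{xy}$. The result has the law of $\cH(p',q_{0,r})$. No open crossroad was erased, and an empty circle stays empty when points are erased. So every edge of the image graph is still present, and an infinite cluster survives. \qed

\section{Discussion}\label{sec:disc}

\noindent\textbf{Relays with longer ranges.}
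It is stated in \cite{CCH} that the mean range $r$ of the relays may be replaced by $\kappa r$, for any fixed $\kappa\ge1$. This follows at once. Without users, the modified graph is $\cG_{p,0,\kappa r}$, which gives Items 2 and 3. With users, it contains $\cG_{p,\lambda,r}$ and is contained in $\cG_{p,\lambda,\kappa r}$, which gives Items 1 and 4.

\medskip\noindent\textbf{What is not addressed.}
Like \cite{CCH}, we do not decide whether $\lambda_c(p,r)$ vanishes on the curve $p=p_c(r)$ itself. That paper also proves a separate theorem on the uniqueness of the unbounded cluster, which we neither use nor reprove.

\end{document}
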